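\documentclass[a4paper,10pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ee}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\wick}[1]{\mathopen{:}#1\mathclose{:}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
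\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\textbf{Ultracontractivity and the Optimal Spectral Gap for the Stochastic Quantization Equation on the 2-dimensional Torus}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the stochastic quantization equation with a general polynomial interaction on a torus of side length $L$. We first show that its transition densities with respect to the $P(\Phi)_2$ measure are bounded, uniformly in the initial datum. We then prove a local entropy estimate for two solutions, and use it in a bisection argument to bound the spectral gap and the log-Sobolev constant from below by $\e^{-CL}$. It follows that the densities converge to $1$ in the supremum norm at an exponential rate of at least $\e^{-CL}$. The order $L$ in this exponent is attained by double-well potentials of every degree, and the short time bound on the densities is optimal as well. The proofs use no correlation inequality, strong Feller property or support theorem.
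\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\TT=(\RR/L\ZZ)^2$ be the torus of side length $L\geq 1$. We study the stochastic quantization equation
\begin{equation}\label{eq:SQE}
\left\{
\begin{array}{lcll}
\partial_t X&=&\Delta X-X-\wick{U'(X)}+\sqrt2\,\xi & \text{in }\RR_+\times\TT,\\
X(0,\cdot)&=&x & \text{on }\TT.
\end{array}
\right.
\end{equation}
Here $\xi$ is a space-time white noise, $n\geq3$ is odd, and $U$ is a real polynomial of degree $n+1$ with positive leading coefficient. The equation goes back to Parisi and Wu \cite{PW81}. It is the Langevin dynamics of the $P(\Phi)_2$ measure
\begin{equation}\label{eq:nu}
\nu(\mathrm{d}\phi)\propto\e^{-V(\phi)}\mu(\mathrm{d}\phi),\qquad V(\phi)=\int_\TT\wick{U(\phi)}\dd z,
\end{equation}
where $\mu$ is the centered Gaussian measure with covariance $(1-\Delta)^{-1}$. Wick ordering refers to $\mu$.

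Solutions were constructed by Albeverio and R\"ockner \cite{AR91}, da Prato and Debussche \cite{dPD03} and Mourrat and Weber \cite{MW17}. R\"ockner, Zhu and Zhu \cite{RZZ17} showed that these constructions agree. For $n=3$, Tsatsoulis and Weber \cite{TW18} proved that the law of $X(t)$ converges to $\nu$ in total variation, exponentially fast and uniformly in $x$. Their proof rests on the strong Feller property and on a support theorem, both of which are now known for large classes of singular equations \cite{HM18,HS22}. The rate comes from a compactness argument, which says nothing about its dependence on $L$.

Quantitative results concern mainly quartic $U$. Kunick and Tsatsoulis \cite{KT22} and Duch, Hairer, Yi and Zhao \cite{DHYZ25} treat large mass or weak coupling. For even quartic $U$, Bauerschmidt and Dagallier \cite{BD24} proved a log-Sobolev inequality whose constant is controlled by the susceptibility. It is uniform in $L$ throughout the high temperature phase. In the presence of long range order, however, their criterion gives a constant which is exponentially small in the volume $L^2$. It depends on a correlation inequality, which has recently been extended to further even potentials and applied to the sinh-Gordon model \cite{ABBD26a,ABBD26b}. We know of no log-Sobolev inequality for general $U$, even for fixed $L$. In the opposite direction, Chandra, Gunaratnam and Weber \cite{CGW22} showed that the spectral gap of low temperature $\Phi^4_3$ is at most exponentially small in the surface area. They asked whether the dynamical $\Phi^4$ model has the same regimes as the Ising model, whose relaxation time at low temperature in two dimensions is exponential in $L$.

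The aim of this paper is to prove convergence in the supremum norm, for every $U$, with the best possible dependence on $L$. Let $\lambda_L$ be the spectral gap and $\gamma_L$ the log-Sobolev constant. Our main result, Theorem \ref{thm:main}, states that the law of $X(t)$ has a density $p_t(x,\cdot)$ with respect to $\nu$ and that, with $C$ depending only on $U$,
\begin{align}
\sup_x\|p_t(x,\cdot)\|_{L^\infty(\nu)}&\leq\exp\Big(CL^2\big(1+t^{-\frac{n+1}{n-1}}\big)\Big), && t>0,\label{eq:ultra}\\
\lambda_L\geq\gamma_L&\geq\e^{-CL},\label{eq:gap}\\
\sup_x\|p_t(x,\cdot)-1\|_{L^\infty(\nu)}&\leq\exp\big(CL^2-t\,\e^{-CL}\big), && t\geq2.\label{eq:conv}
\end{align}
The last bound contains the main result of \cite{TW18}. To our knowledge, even the boundedness of $p_t$ is new for every $U$; results of this type were known for equations without renormalization \cite{dPRW09,ABF23}. For $\Phi^4_2$ at low temperature, \eqref{eq:gap} replaces the volume by the side length.

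These bounds cannot be improved. For every $U$, \eqref{eq:ultra} is sharp for small $t$ up to the value of $C$ (Proposition \ref{prop:small}). For deep double wells of any degree we have $\lambda_L\leq\e^{-cL}$ (Theorem \ref{thm:low}), so their relaxation and mixing times are exactly exponential in $L$. Theorem \ref{thm:low} is a Peierls argument in the spirit of \cite{GJS75,CGW22}, and for $n=3$ a bound of this kind is already indicated in \cite{CGW22}. We do not prove it in the whole two-phase region, nor do we prove bounds uniform in $L$ at weak coupling. Unlike \cite{TW18}, we use reversibility in an essential way.

The proof of \eqref{eq:ultra} uses F\"ollmer's drift \cite{Fo85}, applied to functional inequalities as in Lehec \cite{Le13}, together with estimates of the kind found in the variational method of Barashkov and Gubinelli \cite{BG20}. The proof of \eqref{eq:gap} has two parts. First we show that two solutions can be made to agree along a curve at an entropy cost proportional to its length, however large their initial data are. For this we localize the coupling by change of measure of \cite{ATW06}, which was used for $\Phi^4_3$ in \cite{Ba23}. As in \cite{MoW20,TW18}, the non-linear damping removes the dependence on the data. Then we cut the torus into smaller and smaller squares. Both the bisection method and the bound $\e^{-CL}$ are classical for lattice spin systems with bounded interactions \cite{Ma99}.

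\subsection{Outline}

Section \ref{s:prelim} recalls the solution theory and introduces a pointwise control of Wick powers. Section \ref{s:nonlin} contains the estimates on the non-linearity. We prove ultracontractivity in Section \ref{s:ultra} and the local entropy bound in Section \ref{s:entropy}. These are combined in Section \ref{s:mixing}, and optimality is shown in Section \ref{s:opt}. A Gaussian computation is deferred to Appendix \ref{app:gauss}. The general inequalities (B1)--(B6) that we quote are stated in Appendix \ref{app:ineq}.

\subsection{Notation}

We write $A=1-\Delta$ and $\|v\|_{H^1}^2=\langle v,Av\rangle$. Integrals without a domain are over $\TT$. For $S\subset\TT$ we let $|S|$ be its area and $B_r(S)=\{z:d(z,S)<r\}$, where $d(z,\emptyset)=\infty$. The space $\CC^\alpha$ is the closure of $C^\infty(\TT)$ in the Besov space $B^\alpha_{\infty,\infty}$. The state space is $\CC^{-\alpha_0}$ for a fixed small $\alpha_0>0$. We denote relative entropy by $H(\cdot|\cdot)$, and the norm of an operator from $L^p(\nu)$ to $L^q(\nu)$ by $\|\cdot\|_{p\to q}$.

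For an open set $\cO\subset\TT$ let $\pi_\cO\phi=(\phi(h_i))_{i\geq1}$, where $(h_i)$ is dense in $C_c^\infty(\cO)$. This is a continuous map into $\RR^{\mathbb N}$, and it generates a $\sigma$-algebra $\cF(\cO)$. We write $H_\cO$ for the relative entropy of the images of two measures under $\pi_\cO$. It is jointly lower semicontinuous for weak convergence of these images.

Constants $c,C>0$ may change from line to line. They depend on $U$, but never on $L$, on initial data or on cutoffs.

\section{Preliminaries}\label{s:prelim}

\subsection{The Measure and the Dynamics}

By Nelson's estimates, $V$ and $\e^{-V}$ lie in $L^q(\mu)$ for all $q<\infty$ \cite{GJ87}. In particular $\nu$ is equivalent to $\mu$ and has full support in $\CC^{-\alpha_0}$.

Let $E_N$ be the space of real trigonometric polynomials with frequencies at most $N$. Let $\phi_N$ be the projection of $\phi$ onto $E_N$ and $\mu_N$ its law under $\mu$. We put $V_N=\int\wick{U(\phi_N)}$, Wick ordered with respect to $\mu_N$, and $\nu_N=\cZ_N^{-1}\e^{-V_N}\mu_N$. The polynomial $V_N$ on $E_N$ grows like the $(n+1)$-th power of the norm. Since $\wick{\phi_N^j}=\mu(\wick{\phi^j}\,|\,\phi_N)$, Jensen's inequality and martingale convergence give $\e^{-V_N}\to\e^{-V}$ in $L^2(\mu)$.

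Let $\xi=\partial_tW$ for a cylindrical Wiener process $W$, and set $Z_t=\sqrt2\int_0^t\e^{-(t-s)A}\dd W_s$. Its Wick powers $Z_t^{:j:}$ are limits of Hermite polynomials of finite dimensional approximations, with the counterterms of $\mu$. Almost surely they are continuous in $\CC^{-\alpha}$ for $t>0$, and $t^{\alpha'}\|Z_t^{:j:}\|_{\CC^{-\alpha}}$ is bounded near $0$, for all $\alpha,\alpha'>0$ \cite[Section 2]{TW18}. The solution of \eqref{eq:SQE} is $X(t;x)=Z_t+v_t$, where
\begin{equation}\label{eq:rem}
\partial_tv=-Av-F(v),\quad v_0=x,\qquad F(v)=\sum_{j=0}^n\frac1{j!}\,U^{(j+1)}(v)\,Z^{:j:}.
\end{equation}
We use the following known facts. They are stated in the references for one torus and one noise strength, to which our setting reduces by scaling.

\begin{proposition}\label{prop:known}
\begin{enumerate}
\item[i.] {\normalfont(\cite[Theorem 3.9]{TW18})} For every $x\in\CC^{-\alpha_0}$, equation \eqref{eq:rem} has a unique global mild solution. This statement is pathwise, and it also covers the equation in which continuous functions of $(t,z)$ are added to the coefficients of $v^0$ and $v^1$ in $F$.
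\item[ii.] {\normalfont(\cite[Section 4.1]{TW18})} $X$ is a Markov process, and its semigroup $P_t$ preserves $C_b(\CC^{-\alpha_0})$.
\item[iii.] {\normalfont(\cite[Section 3]{RZZ17})} $P_t$ is symmetric on $L^2(\nu)$. Its Dirichlet form is the closure of $\cE(f)=\nu(\|Df\|_{L^2}^2)$, defined on cylinder functions which are smooth and bounded with bounded derivatives.
\end{enumerate}
\end{proposition}

By approximation, functions of finitely many Fourier coefficients form a core, and cylinder functions built from test functions in $L^2(\TT)$ belong to the domain. The numbers $\lambda_L$ and $\gamma_L$ are the largest constants in
\[
\lambda_L\Var_\nu(f)\leq\cE(f),\qquad\gamma_L\Ent_\nu(f^2)\leq2\cE(f).
\]

If $x$ is smooth, the exponents of the local theory in \cite[Theorem 3.3]{TW18} can be taken arbitrarily small. Then $\|F(v_t)\|_{\CC^{-\alpha}}=O(t^{-\alpha})$ for each small $\alpha>0$, and Duhamel's formula gives
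\begin{equation}\label{eq:reg}
v\in C([0,1];\CC^{3/2}),\qquad\partial_tv\in L^2(0,1;H^{-1}).
\end{equation}
The same holds for the modified equation in part i. This regularity justifies testing the equations against $\psi^2$ times the solution, for any Lipschitz function $\psi(t,z)$.

\subsection{Pointwise Control of Wick Powers}

In this subsection and in Lemmas \ref{lem:coerc} and \ref{lem:mono}, $Z$ is either $Z_t$ with $0<t\leq1$, or a field with law $\mu_N$ whose Wick powers refer to $\mu_N$. In both cases $F$ is defined as in \eqref{eq:rem}. For a distribution $Y$ and $i\geq0$ put
\[
\mathsf S_iY=\e^{4^{-i}\Delta}Y,\qquad\mathsf R_iY=-\int_0^{4^{-i}}\nabla\e^{r\Delta}Y\dd r,\qquad\text{so that}\qquad Y=\mathsf S_iY+\operatorname{div}\mathsf R_iY.
\]
We fix $\ee=1/(224n)$ and define the continuous function
\[
M(z)=1+\sum_{j=1}^{n+1}\sum_{i\geq0}2^{-\ee i}\Big(|\mathsf S_iZ^{:j:}(z)|+2^i|\mathsf R_iZ^{:j:}(z)|\Big).
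\]
We write $M_t$ when $Z=Z_t$.

\begin{lemma}\label{lem:M}
Let $1\leq q<\infty$ and $z\in\TT$. If $Z$ has law $\mu_N$, then $\EE M(z)^q\leq C_q$. Moreover $\int_0^1\EE M_t(z)^q\dd t\leq C_q$.
\end{lemma}

\begin{proof}
See Appendix \ref{app:gauss}.
\end{proof}

The next lemma lets us smooth $Z^{:j:}$ at a scale $\Lambda^{-1}$ which varies from point to point.

\begin{lemma}\label{lem:split}
For Lipschitz functions $h$ and $\Lambda\geq1$, and for $1\leq j\leq n+1$,
\[
|\langle h,Z^{:j:}\rangle|\leq C\int M\Big(\Lambda^\ee|h|+\Lambda^{-1/2}\big(|\nabla h|+|h||\nabla\log\Lambda|\big)\Big).
\]
\end{lemma}

\begin{proof}
Let $(\theta_i)_{i\geq0}$ be the piecewise linear partition of unity on $[1,\infty)$ with nodes $2^i$. Then
\[
\langle h,Z^{:j:}\rangle=\sum_i\int\Big(h\,\theta_i(\Lambda)\,\mathsf S_iZ^{:j:}-\nabla\big(h\,\theta_i(\Lambda)\big)\cdot\mathsf R_iZ^{:j:}\Big).
\]
On the support of $\theta_i(\Lambda)$ we have $2^{i-1}\leq\Lambda\leq2^{i+1}$. There $|\mathsf S_iZ^{:j:}|\leq CM\Lambda^\ee$, $|\mathsf R_iZ^{:j:}|\leq CM\Lambda^{-1/2}$ and $|\nabla\theta_i(\Lambda)|\leq C|\nabla\log\Lambda|$. Each point lies in at most three of these supports.
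\end{proof}

\section{Estimates on the Non-linearity}\label{s:nonlin}

In this section $u,v\in C^1(\TT)$ and $\psi$ is Lipschitz. The first two lemmas are deterministic.

\subsection{Coercivity}

\begin{lemma}\label{lem:coerc}
We have
\begin{equation}\label{eq:coerc}
\langle F(v),\psi^2v\rangle\geq\int\psi^2\Big(cv^{n+1}-\frac14|\nabla v|^2\Big)-C\int(\psi^2+|\nabla\psi|^2)M^{2n+2}.
\end{equation}
If $Z$ has law $\mu_N$ and $v\in E_N$, then
\begin{equation}\label{eq:Vbound}
\int\Big(cv^{n+1}-\frac14|\nabla v|^2-CM^{2n+2}\Big)\leq V_N(Z+v)\leq C\int\big(v^{n+1}+|\nabla v|^2+M^{2n+2}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $q$ be a polynomial of degree at most $n$ and let $j\geq1$. We apply Lemma \ref{lem:split} with $h=\psi^2q(v)$ and $\Lambda=(1+|v|)^{2n}$. Since $2n\ee\leq\frac12$, Young's inequality gives for every $\eta>0$
\begin{align*}
|\langle\psi^2q(v),Z^{:j:}\rangle|&\leq C\int M\Big(\psi^2(1+|v|)^{n+\frac12}+\psi^2|\nabla v|+|\psi\nabla\psi|\Big)\\
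&\leq\eta\int\psi^2\big(v^{n+1}+|\nabla v|^2\big)+C_\eta\int(\psi^2+|\nabla\psi|^2)M^{2n+2}.
\end{align*}
This controls the terms with $j\geq1$ in $\langle F(v),\psi^2v\rangle$ and in
\begin{equation}\label{eq:Vexp}
V_N(Z+v)=\sum_{j=0}^{n+1}\frac1{j!}\langle U^{(j)}(v),Z^{:j:}\rangle.
\end{equation}
For $j=0$, both $vU'(v)$ and $U(v)$ lie between $cv^{n+1}-C$ and $Cv^{n+1}+C$.
\end{proof}

\subsection{Monotonicity}

In the next estimate it is essential that $K$ does not depend on $u$, and that it contains only a small power of $\nabla v$.

\begin{lemma}\label{lem:mono}
Let $K(z)=M(z)^{2n}\big(1+\|M\|_{L^4(B_2(z))}\|\nabla v\|_{L^2(B_2(z))}\big)^{4n\ee}$. Then
\[
\langle F(v+u)-F(v),\psi^2u\rangle\geq\int\psi^2\Big(cu^4-\frac12|\nabla u|^2\Big)-C\int(K\psi^2+|\nabla\psi|^2)u^2.
\]
\end{lemma}

\begin{proof}
Choose functions $\chi_k$, each supported in a ball of radius $1$, with $\sum\chi_k^2=1$ and $\sum|\nabla\chi_k|^2\leq C$. Replacing $\psi$ by $\chi_k\psi$ and summing, we may assume that $\psi$ is supported in such a ball $B$. Write
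\[
F(v+u)-F(v)=u\sum_{j=0}^{n-1}q_jZ^{:j:},\qquad q_j=\frac1{j!}\int_0^1U^{(j+2)}(v+ru)\dd r,
\]
and let $w=1+|v|+|u|$. The form $\int_0^1(v+ru)^{n-1}\dd r$ is positive for $(v,u)\neq0$, so
\begin{equation}\label{eq:q0}
q_0\geq cw^{n-1}-C.
\end{equation}
For $j\geq1$ we have $|q_j|\leq Cw^{n-2}$ and $|\nabla q_j|\leq Cw^{n-2}(|\nabla v|+|\nabla u|)$. Apply Lemma \ref{lem:split} with $h=\psi^2u^2q_j$ and $\Lambda=s^{-2}w^{2n}$, where $s\in(0,1]$ is chosen below. Using $|u|\leq w$ we find
\[
|\nabla h|+|h||\nabla\log\Lambda|\leq Cw^{n-1}\big(|\psi\nabla\psi|u^2+\psi^2|u||\nabla u|+\psi^2u^2|\nabla v|\big),
\]
and therefore
\[
|\langle h,Z^{:j:}\rangle|\leq C\int M\Big(s^{-2\ee}w^{n-\frac32}\psi^2u^2+|\psi\nabla\psi|u^2+\psi^2|u||\nabla u|+s\,\psi^2u^2|\nabla v|\Big).
\]
By Young's inequality, for any $\eta\in(0,1)$ the first three terms contribute at most
\[
\eta\int\psi^2\big(w^{n-1}u^2+|\nabla u|^2\big)+C_\eta\int\big(M^{2n}s^{-4n\ee}\psi^2+|\nabla\psi|^2\big)u^2.
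\]
For the last term take $s=\eta\,(1+\|M\|_{L^4(B)}\|\nabla v\|_{L^2(B)})^{-1}$. H\"older's inequality and the embedding $H^1\subset L^8$, whose constant is uniform in $L\geq1$, give
\[
s\int M|\nabla v|(\psi u)^2\leq\eta\|\psi u\|_{L^8}^2\leq C\eta\int\big(\psi^2|\nabla u|^2+(\psi^2+|\nabla\psi|^2)u^2\big).
\]
Now fix $\eta$ small. For $z\in B$ we have $B\subset B_2(z)$, so $M^{2n}s^{-4n\ee}\leq CK$ on $B$. The claim follows from \eqref{eq:q0} and $w^{n-1}\geq u^2$.
\end{proof}

\subsection{A priori Estimates}

\begin{proposition}\label{prop:K}
Let $v$ solve \eqref{eq:rem} with smooth initial datum, and let $K_t$ be the function of Lemma \ref{lem:mono} built from $Z_t$ and $v_t$. Then $\int_0^1\EE K_t(z)^7\dd t\leq C$ for every $z\in\TT$.
\end{proposition}

\begin{proof}
Let $\rho(t,\cdot)=t\,(3-d(\cdot,z))_+$ and $\psi=\rho^2$. Then $|\psi\partial_t\psi|+|\nabla\psi|^2\leq C\rho^2$ for $t\leq1$. Testing \eqref{eq:rem} with $\psi^2v$ and using \eqref{eq:coerc} we obtain
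\[
\frac12\partial_t\int\rho^4v^2+\frac12\int\rho^4|\nabla v|^2+c\int\rho^4v^{n+1}\leq C\int\rho^2v^2+C\int_{B_3(z)}M_t^{2n+2}.
\]
On $B_3(z)$ we have $C\rho^2v^2\leq c\rho^4v^4+C'\leq c\rho^4v^{n+1}+C''$. Also $\rho(0,\cdot)=0$, and $\rho\geq t$ on $B_2(z)$. With $R_t=\|\nabla v_t\|_{L^2(B_2(z))}$, Lemma \ref{lem:M} thus gives $\int_0^1t^4\,\EE R_t^2\dd t\leq C$. Since $28n\ee=\frac18$,
\[
K_t(z)^7\leq M_t(z)^{28n}\big(1+\|M_t\|_{L^4(B_2(z))}\big)^{1/4}+(1+R_t)^{1/4}.
\]
The first term is handled by Lemma \ref{lem:M}. For the second we use $R_t^{1/4}\leq t^4R_t^2+t^{-4/7}$.
\end{proof}

\section{Ultracontractivity}\label{s:ultra}

In this section we prove a family of defective log-Sobolev inequalities and deduce \eqref{eq:ultra}. We work on $E_N$, with constants independent of $N$.

Let $m$ be a probability measure on $E_N$ with bounded density $g$ with respect to $\mu_N$. We call a pair $(Z,v)$ of $E_N$-valued random variables \emph{admissible} for $m$ if
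\[
\Law(Z)=\mu_N,\qquad\Law(Z+v)=m,\qquad\EE\|v\|_{H^1}^2\leq2H(m|\mu_N).
\]
Such a pair exists by (B1). For any admissible pair,
\begin{equation}\label{eq:Hid}
H(m|\nu_N)=H(m|\mu_N)+\EE V_N(Z+v)+\log\cZ_N.
\end{equation}
A direct computation for a constant $a\in\RR$ gives
\begin{equation}\label{eq:shift}
0\leq H(\Law(Z+a)|\nu_N)=\big(\tfrac12a^2+U(a)\big)L^2+\log\cZ_N.
\end{equation}
Insert \eqref{eq:Vbound} into \eqref{eq:Hid} and use Lemma \ref{lem:M}. The choice $m=\nu_N$ shows that $\log\cZ_N\leq CL^2$, and \eqref{eq:shift} shows that $\log\cZ_N\geq-CL^2$. Hence
\begin{equation}\label{eq:Hbounds}
c\,\EE\int v^{n+1}-CL^2\leq H(m|\nu_N)\leq C\Big(H(m|\mu_N)+\EE\int v^{n+1}+L^2\Big).
\end{equation}

The following lemma is F\"ollmer's construction \cite{Fo85,Le13}.

\begin{lemma}\label{lem:follmer}
Suppose that $g$ is smooth and positive, that $Dg$ is bounded and that $D\log g\in L^2(m)$. Then there is an admissible pair with
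\[
\EE\,D\log g(Z+v)[v]=2H(m|\mu_N).
\]
\end{lemma}

\begin{proof}
Give $E_N$ the scalar product of $H^1$, so that $\mu_N$ is the standard Gaussian measure. Let $B$ be a Brownian motion in $E_N$ under $\mathbb P$, and let $\mathbb Q=g(B_1)\mathbb P$. By It\^o's and Bayes' formulas, $G_t=\EE_{\mathbb P}(g(B_1)|\cF_t)$ satisfies $\mathrm dG_t=G_t\beta_t\cdot\mathrm dB_t$ with
\[
\beta_t=G_t^{-1}\EE_{\mathbb P}(\nabla g(B_1)|\cF_t)=\EE_{\mathbb Q}(\nabla\log g(B_1)|\cF_t).
\]
By Girsanov's theorem $\tilde B=B-\int_0^\cdot\beta$ is a $\mathbb Q$-Brownian motion, and $\log g(B_1)=\int_0^1\beta\cdot\mathrm d\tilde B+\frac12\int_0^1|\beta|^2$. Take $Z=\tilde B_1$ and $v=\int_0^1\beta$ under $\mathbb Q$. Then
\[
\EE|v|^2\leq\EE\int_0^1|\beta|^2=2H(m|\mu_N),\qquad\EE\int_0^1|\beta|^2=\EE\,\nabla\log g(B_1)\cdot v.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:superLSI}
For all $\tau>0$ and all $f$ in the domain of $\cE$,
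\[
\Ent_\nu(f^2)\leq\tau\,\cE(f)+CL^2\big(1+\tau^{-\frac{n+1}{n-1}}\big)\nu(f^2).
\]
\end{theorem}

\begin{proof}
By density and Fatou's lemma we may take $f$ smooth, bounded with bounded derivatives, and dependent on finitely many Fourier coefficients. Replacing $f$ by $(f^2+\eta)^{1/2}$ we may assume $\inf f>0$. It then suffices to prove the inequality for $\nu_N$ with $N$ large, and with $\nu_N(f^2)=1$.

Let $m=f^2\nu_N$ and $I=\nu_N(\|Df\|_{L^2}^2)$. Lemma \ref{lem:follmer} applies to $g=\cZ_N^{-1}f^2\e^{-V_N}$. Since $DV_N(Z+v)[v]=\langle F(v),v\rangle$, it gives
\[
2H(m|\mu_N)+\EE\langle F(v),v\rangle=2\,\EE\,\frac{Df(Z+v)[v]}{f(Z+v)}\leq\tau I+\tau^{-1}\EE\int v^2.
\]
By \eqref{eq:coerc} with $\psi=1$, Lemma \ref{lem:M} and admissibility, the left hand side is at least
\[
H(m|\mu_N)+c\,\EE\int v^{n+1}-CL^2.
\]
Moreover $\tau^{-1}v^2\leq\frac c2v^{n+1}+C\tau^{-\frac{n+1}{n-1}}$. The upper bound in \eqref{eq:Hbounds} now yields
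\[
\Ent_{\nu_N}(f^2)=H(m|\nu_N)\leq C\tau I+CL^2\big(1+\tau^{-\frac{n+1}{n-1}}\big).
\]
It remains to replace $\tau$ by $\tau/C$.
\end{proof}

\begin{corollary}\label{cor:ultra}
For every $t>0$, the norms $\|P_t\|_{2\to\infty}$, $\|P_t\|_{1\to2}$ and $\|P_t\|_{1\to\infty}$ are at most $\exp\big(CL^2(1+t^{-\frac{n+1}{n-1}})\big)$.
\end{corollary}

\begin{proof}
Apply (B4) with $\tau(p)=ctp^{-1/4}$, where $c$ is chosen so that $\int_2^\infty\tau(p)p^{-1}\dd p=t$. As $\frac{n+1}{n-1}\leq2$, we have $\beta(\tau(p))\leq CL^2(1+t^{-\frac{n+1}{n-1}})p^{1/2}$. This gives the bound on the first norm. The other two follow by symmetry and the semigroup property.
\end{proof}

\section{A Local Entropy Bound}\label{s:entropy}

In this section we compare two solutions whose initial data agree near a closed set $\Gamma$ and are arbitrary elsewhere. We observe them at time $1$ on a larger set $\cO$. The entropy cost involves neither the area of $\Gamma$ nor that of the unobserved region.

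\begin{theorem}\label{thm:entropy}
Let $\cO\subset\TT$ be open and non-empty, and let $\Gamma\subset\cO$ be closed, possibly empty. If $x,x'\in\CC^{-\alpha_0}$ coincide on $B_2(\Gamma)$, then
\[
H_\cO\big(P_1(x,\cdot)\,\big|\,P_1(x',\cdot)\big)\leq C\,|B_1(\cO)\setminus\Gamma|.
\]
\end{theorem}

\begin{proof}
Mollify $x$ and $x'$ with a kernel of small support. By the Feller property and lower semicontinuity, it suffices to treat smooth $x,x'$ which coincide on $B_1(\Gamma)$.

\emph{Step 1: the control.} For $\sigma\in(0,\frac12)$ and $t\in[0,1]$ define
\[
\delta(t,z)=\sigma+\min\{d(z,\Gamma),\,1-t+d(z,\cO)\},\qquad\rho=(\delta^{-1}-1)_+.
\]
The function $\delta$ is $1$-Lipschitz in each variable, so $|\nabla\rho|,|\partial_t\rho|\leq(1+\rho)^2$. We also have the following properties.
\begin{enumerate}
\item[(a)] $\rho(0,\cdot)=0$ outside $B_1(\Gamma)$, and $\rho(1,\cdot)=\sigma^{-1}-1$ on $\cO$.
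\item[(b)] $\rho(t,\cdot)=0$ outside $B_1(\cO)$, and $\delta(t,\cdot)=\sigma$ on $\Gamma$, for every $t$.
\end{enumerate}
Let $v$ solve \eqref{eq:rem} and let $v'$ solve
\[
\partial_tv'=-Av'-F(v')-\rho^4(v'-v),\qquad v'_0=x'.
\]
By Proposition \ref{prop:known}.i the solution $v'$ exists on $[0,1]$. It is adapted and has the regularity \eqref{eq:reg}. The difference $u=v'-v$ satisfies
\[
\partial_tu=-Au-\big(F(v+u)-F(v)\big)-\rho^4u.
\]

\emph{Step 2: the cost.} Test this equation with $\psi^2u$, where $\psi=\rho^2$. Each of $\psi^2$, $|\nabla\psi|^2$ and $|\psi\partial_t\psi|$ is at most $4\rho^2(1+\rho)^4$, and $K_t\geq1$. Lemma \ref{lem:mono} therefore gives, for some $C_1\geq1$,
\[
\frac12\partial_t\int\rho^4u^2+\int\rho^8u^2+c\int\rho^4u^4\leq\int C_1K_t\,\rho^2(1+\rho)^4u^2.
\]
Where $\rho^2\geq32C_1K_t$, the integrand on the right is at most $\frac12\rho^8u^2$. Where $0<\rho^2<32C_1K_t$, we have $\delta^{-2}=(1+\rho)^2\leq CK_t$, and the integrand is at most
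\[
CK_t^3\rho^2u^2\leq c\rho^4u^4+C'K_t^6\leq c\rho^4u^4+C''K_t^7\delta^2.
\]
Consequently
\[
\partial_t\int\rho^4u^2+\int\rho^8u^2\leq C\int_{\{\delta<1\}}K_t^7\delta^2.
\]
By (a), $\rho u$ vanishes at time $0$. We integrate in time, take expectations, and use (b) and Proposition \ref{prop:K}. This gives
\begin{equation}\label{eq:cost}
(\sigma^{-1}-1)^4\,\EE\|u_1\|_{L^2(\cO)}^2+\EE\int_0^1\|\rho^4u\|_{L^2}^2\dd t\leq C\big(|B_1(\cO)\setminus\Gamma|+\sigma^2L^2\big).
\end{equation}

\emph{Step 3: change of measure.} Let $\tilde W=W-2^{-1/2}\int_0^\cdot\rho^4u\dd t$. By (B2), $H(\Law(\tilde W)|\Law(W))$ is bounded by the right hand side of \eqref{eq:cost}. In particular $\Law(\tilde W)$ is absolutely continuous with respect to $\Law(W)$, so the Wick powers and the solution driven by $\tilde W$ are well defined.

The stochastic convolution of $\tilde W$ is $Z+h$, where $h_t=-\int_0^t\e^{-(t-s)A}(\rho^4u)_s\dd s$ lies in $C([0,1];\CC^{3/2})$. The binomial formula for Hermite polynomials passes to the limit and identifies its Wick powers as $\sum_i\binom jih^{j-i}Z^{:i:}$. Hence $v'-h$ solves \eqref{eq:rem} with these Wick powers and with datum $x'$. By uniqueness, $Z+v'=X(\cdot\,;x)+u$ is the solution of \eqref{eq:SQE} started from $x'$ and driven by $\tilde W$. Relative entropy decreases under measurable maps, so
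\[
H_\cO\big(\Law(X(1;x)+u_1)\,\big|\,P_1(x',\cdot)\big)\leq C\big(|B_1(\cO)\setminus\Gamma|+\sigma^2L^2\big).
\]
As $\sigma\to0$, \eqref{eq:cost} shows that $u_1\to0$ in $L^2(\cO)$ in probability. Lower semicontinuity completes the proof.
\end{proof}

\section{Exponential Mixing at Surface Order}\label{s:mixing}

In this section we turn Theorem \ref{thm:entropy} into a Poincar\'e inequality and prove the main result. For a compact set $S\subset\TT$ let
\[
\Pi_Sf=\nu\big(f\,|\,\cF(\TT\setminus S)\big),\qquad\Var_S(f)=\|f-\Pi_Sf\|_{L^2(\nu)}^2.
\]
Thus $\Var_\TT=\Var_\nu$ and $\Var_\emptyset=0$.

\subsection{Markov Property of the Measure}

We need the following form of Nelson's Markov property \cite{Ne73}.

\begin{lemma}\label{lem:markov}
If $S_1,S_2$ are disjoint compact sets, then $\Var_{S_1\cup S_2}(f)\leq\Var_{S_1}(f)+\Var_{S_2}(f)$.
\end{lemma}

\begin{proof}
Identify the first Wiener chaos of $\mu$ with $H^{-1}$, and let $H^1_S$ be the space of $H^1$ functions supported in $S$. The orthogonal complement of $C_c^\infty(\TT\setminus S)$ in $H^{-1}$ is $AH^1_S$. Since $A$ is local, $AH^1_{S_1\cup S_2}$ is the orthogonal sum of $AH^1_{S_1}$ and $AH^1_{S_2}$.

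Let $\cG_0=\cF(\TT\setminus(S_1\cup S_2))$, and let $\cG_i$ be generated by $AH^1_{S_i}$ for $i=1,2$. These three $\sigma$-algebras are independent under $\mu$. Up to null sets,
\[
\cF(\TT\setminus S_2)=\cG_0\vee\cG_1,\qquad\cF(\TT\setminus S_1)=\cG_0\vee\cG_2.
\]
Take a smooth $\chi$ equal to $1$ near $S_1$ and to $0$ near $S_2$, and write $V=\langle\wick{U(\phi)},\chi\rangle+\langle\wick{U(\phi)},1-\chi\rangle$. Wick powers can be defined using compactly supported mollifiers. So the first term is $\cG_0\vee\cG_1$-measurable and the second is $\cG_0\vee\cG_2$-measurable.

The density of $\nu$ therefore factorizes, and under $\nu$ the $\sigma$-algebras $\cG_1,\cG_2$ are conditionally independent given $\cG_0$. This means that the orthogonal projections $\Pi_{S_1},\Pi_{S_2}$ commute and have product $\Pi_{S_1\cup S_2}$. Hence $1-\Pi_{S_1\cup S_2}\leq(1-\Pi_{S_1})+(1-\Pi_{S_2})$.
\end{proof}

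\subsection{Spectral Gap}

\begin{lemma}\label{lem:step}
Let $S'\subset S$ be compact sets with $S'\neq\TT$, and let $\Sigma=B_2(S)\cap B_1(\TT\setminus S')$. For every $f$ in the domain of $\cE$,
\[
\Var_S(f)\leq C\e^{C|\Sigma|}\big(\cE(f)+\Var_{S'}(f)\big).
\]
\end{lemma}

\begin{proof}
Let $\cO=\TT\setminus S'$ and $\Gamma=\TT\setminus B_2(S)$. Then $B_2(\Gamma)\cap S=\emptyset$ and $B_1(\cO)\setminus\Gamma=\Sigma$. Fix Borel versions of $f$ and of $\Pi_{S'}f=g\circ\pi_\cO$, and put
\[
\Psi(x)=\EE\big|f(x)-g(\pi_\cO X(1;x))\big|^2.
\]
Suppose that $x=x'$ on $\TT\setminus S$. Let $Q$ be the minimum of the laws of $\pi_\cO X(1;x)$ and $\pi_\cO X(1;x')$. By Theorem \ref{thm:entropy} and (B3), its mass is at least $\kappa=\frac12\e^{-C|\Sigma|}$. Therefore
\[
\kappa|f(x)-f(x')|^2\leq2\int|f(x)-g|^2\dd Q+2\int|f(x')-g|^2\dd Q\leq2\Psi(x)+2\Psi(x').
\]
Now let $x,x'$ have law $\nu$, agree outside $S$, and be conditionally independent given $\cF(\TT\setminus S)$. Taking expectations gives $2\kappa\Var_S(f)\leq4\nu(\Psi)$. Finally, for the stationary solution $X$,
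\[
\nu(\Psi)\leq2\,\EE|f(X(0))-f(X(1))|^2+2\Var_{S'}(f),
\]
and $\EE|f(X(0))-f(X(1))|^2=2\nu\big(f(1-P_1)f\big)\leq2\cE(f)$.
\end{proof}

\begin{proposition}\label{prop:gap}
We have $\lambda_L\geq\e^{-CL}$.
\end{proposition}

\begin{proof}
By a square of side $\ell\in[1,L]$ we mean the image in $\TT$ of a closed axis-parallel square in $\RR^2$. Let $a(\ell)$ be the smallest constant such that $\Var_S(f)\leq a(\ell)\cE(f)$ for all $f$ and all squares $S$ of side $\ell$.

For $\ell\leq4$ we use Lemma \ref{lem:step} with $S'=\emptyset$. Then $|\Sigma|\leq64$, so $a(\ell)\leq\e^{C_0}$.

For $\ell>4$ let $S'$ be the union of the four squares of side $\ell/2-1$ which are concentric with the four quarters of $S$. They are disjoint in $\TT$, even if $\ell=L$. Moreover
\[
|\Sigma|\leq(\ell+4)^2-4(\ell/2-3)_+^2\leq20\ell.
\]
Lemmas \ref{lem:step} and \ref{lem:markov} give, after enlarging $C_0$,
\[
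a(\ell)\leq\e^{C_0\ell}\big(1+a(\ell/2-1)\big).
\]
By induction $1+a(\ell)\leq\e^{(2C_0+2)\ell}$. The torus itself is a square of side $L$.
\end{proof}

\subsection{Convergence Rate}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $n\geq3$ be odd and let $U$ be a polynomial of degree $n+1$ with positive leading coefficient. For all $L\geq1$, $t>0$ and $x\in\CC^{-\alpha_0}$, the measure $P_t(x,\cdot)$ has a density $p_t(x,\cdot)$ with respect to $\nu$. There is a constant $C$, depending only on $U$, such that \eqref{eq:ultra}, \eqref{eq:gap} and \eqref{eq:conv} hold. In addition, with $\gamma=\gamma_L\wedge1$,
\begin{equation}\label{eq:conv2}
\sup_x\|p_t(x,\cdot)-1\|_{L^\infty(\nu)}\leq CL^2\e^{-\gamma t}\qquad\text{for }t\geq2+2\gamma^{-1}\log L.
\end{equation}
\end{theorem}

\begin{proof}
For $f\in C_b(\CC^{-\alpha_0})$ the function $P_tf$ is continuous, and $\nu$ has full support. Hence the bound $|P_tf(x)|\leq\|P_t\|_{1\to\infty}\nu(|f|)$ holds for every $x$. This gives the density, and Corollary \ref{cor:ultra} gives \eqref{eq:ultra}. In the same way,
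\[
\sup_x\|p_t(x,\cdot)-1\|_{L^\infty(\nu)}\leq\|P_t-\nu\|_{1\to\infty}.
\]

Apply Theorem \ref{thm:superLSI} with $\tau=1$ to $f-\nu(f)$. Together with (B5) and Proposition \ref{prop:gap} this yields
\[
\Ent_\nu(f^2)\leq\cE(f)+(CL^2+2)\Var_\nu(f)\leq\e^{C'L}\cE(f),
\]
which proves \eqref{eq:gap}.

For $t\geq2r$ the factorization $P_t-\nu=P_r(P_{t-2r}-\nu)P_r$ and symmetry give
\[
\|P_t-\nu\|_{1\to\infty}\leq\|P_r\|_{1\to2}^2\,\e^{-\gamma(t-2r)}.
\]
The choice $r=1$ proves \eqref{eq:conv}. For \eqref{eq:conv2} let $q=1+L^{-2}$. By interpolation, $\|P_1\|_{1\to q}\leq\|P_1\|_{1\to\infty}^{1-1/q}\leq C$. By (B5), $\|P_s\|_{q\to2}\leq1$ for $s=\gamma^{-1}\log L$. We conclude by taking $r=1+s$.
\end{proof}

\begin{remark}
If $\inf_L\gamma_L>0$, then \eqref{eq:conv2} gives mixing in the supremum norm in time $O(\log L)$ from every initial datum. By \cite{BD24} this applies to even quartic $U$ whenever the susceptibility is bounded. See \cite{BDW25} for the continuum form of that result, and for a bound on the relative entropy at time $1$ in the quartic case.
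\end{remark}

\section{Optimality}\label{s:opt}

\subsection{Small Times}

\begin{proposition}\label{prop:small}
For every $U$ there are $c,t_0>0$ such that $\|P_t\|_{1\to\infty}\geq\exp\big(cL^2t^{-\frac{n+1}{n-1}}\big)$ for all $t\leq t_0$ and $L\geq1$.
\end{proposition}

\begin{proof}
Let $\cL(\theta)=\log\nu(\e^{\theta\phi(1)})$. Its analogue for $\nu_N$ equals the maximum over $m$ of $\theta\,m(\phi(1))-H(m|\nu_N)$, and the maximizer has bounded density with respect to $\mu_N$. For an admissible pair we have $m(\phi(1))=\EE\int v$. We bound the maximum from above using the lower bound in \eqref{eq:Hbounds}, and from below using \eqref{eq:shift} with $a$ a small multiple of $\theta^{1/n}$. Letting $N\to\infty$ we get, for some $\theta_0\geq1$,
\[
cL^2\theta^{\frac{n+1}n}\leq\cL(\theta)\leq CL^2\theta^{\frac{n+1}n},\qquad\theta\geq\theta_0.
\]
By truncation, $f=\e^{\theta\phi(1)}$ lies in the domain of $\cE$, and $\cE(f)=\theta^2L^2\nu(f^2)$. The spectral theorem and Jensen's inequality give
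\[
\nu(f^2)\e^{-t\theta^2L^2}\leq\nu(fP_tf)\leq\|P_t\|_{1\to\infty}\nu(f)^2.
\]
In other words, $\cL(2\theta)-2\cL(\theta)\leq\log\|P_t\|_{1\to\infty}+t\theta^2L^2$. Apply this at $2^i\theta$ for $0\leq i<k$ and sum with weights $2^{-i-1}$. We obtain
\[
2^{-k}\cL(2^k\theta)-\cL(\theta)\leq\log\|P_t\|_{1\to\infty}+2^kt\theta^2L^2.
\]
Fix $k$ so large that the left hand side is at least $L^2\theta^{\frac{n+1}n}$ for all $\theta\geq\theta_0$. The claim follows on choosing $\theta=(2^{k+1}t)^{-\frac n{n-1}}$.
\end{proof}

\subsection{Low Temperature}

Let $U_0\geq0$ be an even polynomial of degree $n+1$ whose only real zeros are $\pm1$. We take
\begin{equation}\label{eq:well}
U(v)=b^4U_0(v/b),\qquad b\geq2.
\end{equation}
In the next theorem and its proof, constants depend on $U_0$ but not on $b$.

\begin{theorem}\label{thm:low}
There are $b_0,c>0$ such that $\lambda_L\leq\e^{-cb^3L}$ for all $b\geq b_0$ and $L\geq1$.
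\end{theorem}

\begin{proof}
Let $\ell=4\lceil L/4\rceil$ and divide $\TT$ into $\ell^2$ squares $Q$, whose side $L/\ell$ lies in $[\frac14,1]$. Write $\phi_Q$ for the average of $\phi$ over $Q$. A \emph{domino} is a pair of adjacent squares. It is \emph{good} if its two averages are both $\geq b/2$ or both $\leq-b/2$, and \emph{bad} otherwise. The dominoes split into four families, each of which tiles $\TT$ as a grid with an even number of rows and columns. Let $\mathcal B$ be the event that all dominoes of one given family are bad.

\emph{Step 1: the interaction.} Let $Z$ have law $\mu_N$, let $v\in E_N$ and put $y=v/b$. For $j\geq1$ apply Lemma \ref{lem:split} with $h=U^{(j)}(v)=b^{4-j}U_0^{(j)}(y)$ and $\Lambda=b^6(1+|y|)^{2n}$. This gives
\[
|\langle h,Z^{:j:}\rangle|\leq C\int M\big(b^{1/4}(1+|y|)^{1/2}|h|+|\nabla v|\big).
\]
Where $|y|\leq2$ we have $U_0'(y)^2\leq CU_0(y)$, and hence $|h|\leq C(b\sqrt{U(v)}+b^2)$. Where $|y|>2$ we have $|h|\leq Cb^3|y|^n$ and $U(v)\geq cb^4|y|^{n+1}$. In both cases Young's inequality bounds the integrand by
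\[
\eta\big(U(v)+|\nabla v|^2\big)+C_\eta b^{5/2}M^{2n+2}.
\]
By \eqref{eq:shift} with $a=b$ we also have $\log\cZ_N\geq-\frac12b^2L^2$. Thus \eqref{eq:Vexp} and \eqref{eq:Hid} give, for any $m$ and any admissible pair,
\begin{equation}\label{eq:lowH}
H(m|\nu_N)\geq\frac14\,\EE\int\big(|\nabla v|^2+U(v)\big)-Cb^{5/2}L^2.
\end{equation}

\emph{Step 2: the energy of a domino.} Suppose that the two averages of a smooth function $y$ on a domino $R$ are neither both $\geq\frac34$ nor both $\leq-\frac34$. We claim that
\[
\int_R\big(\sqrt{U_0(y)}\,|\nabla y|+U_0(y)\big)\geq c.
\]
After rescaling we may fix $R$. Suppose that the integral tends to $0$ along a sequence $y_k$. Then the distance from $y_k$ to $\{\pm1\}$ tends to $0$ in $L^1(R)$. Let $\Phi$ be a primitive of $\sqrt{U_0}$, which is a homeomorphism of $\RR$. By Poincar\'e's inequality, $\Phi(y_k)$ minus its mean tends to $0$ in $L^1(R)$. Along a subsequence, $y_k$ therefore converges to one of the constants $\pm1$, almost everywhere and in $L^1(R)$. This is a contradiction. For $v=by$ the claim implies
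\begin{equation}\label{eq:domino}
\int_R\big(|\nabla v|^2+U(v)\big)=\int_R\big(b^2|\nabla y|^2+b^4U_0(y)\big)\geq cb^3.
\end{equation}

\emph{Step 3: bad dominoes are rare.} If $\nu_N(\mathcal B)>0$, take $m=\nu_N(\cdot\,|\mathcal B)$ and an admissible pair. Every domino of the family is bad for $Z+v$. So \eqref{eq:domino} holds on it unless $|Z_Q|>b/4$ for one of its two squares. Since $\EE Z_Q^2\leq16$, this exception has probability at most $Cb^{-2}$. For large $b$, \eqref{eq:lowH} gives
\[
-\log\nu_N(\mathcal B)=H(m|\nu_N)\geq cb^3\ell^2.
\]
The event $\mathcal B$ is an open condition on the vector $(\phi_Q)$, whose law under $\nu_N$ converges to its law under $\nu$. Hence $\nu(\mathcal B)\leq\e^{-cb^3\ell^2}$. Among any $k$ distinct dominoes, at least $k/4$ belong to the same family. By (B6) they are all bad with probability at most $\e^{-cb^3k/2}$.

\emph{Step 4: a test function.} View the squares as the vertices of a planar $\ell\times\ell$ grid with dominoes as edges, ignoring the edges that wrap around the torus. If no path of good edges joins the left side to the right side, then a self-avoiding dual path from top to bottom crosses only bad edges, and at least $\ell$ of them. There are at most $\ell3^\ell$ choices for the first $\ell$ of these edges. The same holds with the two directions exchanged. For large $b$, good crossings in both directions thus exist with probability at least $1-\e^{-c'b^3L}\geq\frac12$.

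These two crossings meet, so $\phi_Q$ has the same sign along both. Let $\mathcal A_+$ and $\mathcal A_-$ be the events that such crossings exist with positive and negative sign. They are disjoint, and by symmetry each has probability at least $\frac14$. Define
\[
\mathfrak m(\phi)=\max_\omega\min_{Q\in\omega}\phi_Q,
\]
where $\omega$ runs over all left-right paths. On $\mathcal A_+$ we have $\mathfrak m\geq b/2$. On $\mathcal A_-$ every $\omega$ meets the top-bottom crossing, so $\mathfrak m\leq-b/2$.

The function $\mathfrak m$ is $1$-Lipschitz in $(\phi_Q)$. Truncate it at $\pm b/4$ and mollify it in these variables at scale $b/8$. The resulting cylinder function $f$ satisfies $\|Df\|_{L^2}\leq4$, and on $\mathcal A_\pm$ we have $f=\pm b/4$ and $Df=0$. Hence $\cE(f)\leq16\e^{-c'b^3L}$ and $\Var_\nu(f)\geq b^2/64$, which proves the theorem.
\end{proof}

\begin{corollary}
Let $U$ be given by \eqref{eq:well} with $b\geq b_0$. There are $c,C>0$ such that for all $L\geq1$ and $t\geq2$,
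\[
\exp\big(-t\,\e^{-cL}\big)\leq\sup_x\|p_t(x,\cdot)-1\|_{L^1(\nu)}\leq\sup_x\|p_t(x,\cdot)-1\|_{L^\infty(\nu)}\leq\exp\big(CL^2-t\,\e^{-CL}\big).
\]
In particular the relaxation time, and the mixing times in total variation and in the supremum norm, all have logarithm of order $L$ as $L\to\infty$.
\end{corollary}

\begin{proof}
The upper bound is \eqref{eq:conv}. By symmetry and the Riesz--Thorin theorem,
\[
\e^{-\lambda_Lt}=\|P_t-\nu\|_{2\to2}\leq\|P_t-\nu\|_{\infty\to\infty}\leq\sup_x\|p_t(x,\cdot)-1\|_{L^1(\nu)}.
\]
The lower bound now follows from Theorem \ref{thm:low}.
\end{proof}

\appendix

\section{Gaussian Estimates}\label{app:gauss}

\begin{proof}[Proof of Lemma \ref{lem:M}]
Let $G$ be the kernel of $A^{-1}$, viewed as a periodic function on $\RR^2$. It is the periodization of a positive kernel with a logarithmic singularity and exponential decay. So its $L^p$ norms over unit balls are bounded uniformly in $L\geq1$, for each $p<\infty$.

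Let $Y$ be the $j$-th homogeneous Wick power of a stationary Gaussian field with covariance $0\leq G'\leq G$. Then $Y$ has covariance $j!\,(G')^j$. Let $k_r$ be the heat kernel on $\RR^2$. For $r\leq1$, H\"older's inequality with a large exponent gives
\begin{align*}
\EE|\e^{r\Delta}Y(z)|^2&=j!\int_{\RR^2}k_{2r}(G')^j\leq Cr^{-\ee/2},\\
\EE|\nabla\e^{r\Delta}Y(z)|^2&\leq j!\int_{\RR^2}|\Delta k_{2r}|(G')^j\leq Cr^{-1-\ee/2}.
\end{align*}
Moments are equivalent in a fixed Wiener chaos. Hence the $q$-th moment norms of $\mathsf S_iY(z)$ and $2^i\mathsf R_iY(z)$ are at most $C_q2^{\ee i/2}$, which is summable against $2^{-\ee i}$.

This proves the bound for a field with law $\mu$. The bound for $\mu_N$ follows from Jensen's inequality, because its Wick powers are conditional expectations of those for $\mu$.

The field $Z_t$ has covariance $\int_0^{2t}\e^{-rA}\dd r$, whose kernel lies between $0$ and $G$. Each $Z_t^{:j:}$ is a linear combination of its homogeneous Wick powers. The coefficients are polynomials in $\int_{2t}^\infty\e^{-rA}(0,0)\dd r$, which is at most $C\log(2/t)$. Thus $\EE M_t(z)^q$ is bounded by a constant times a power of $\log(2/t)$, and this is integrable on $(0,1)$.
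\end{proof}

\section{Quoted Inequalities}\label{app:ineq}

\begin{enumerate}
\item[(B1)] (Talagrand \cite{Ta96}.) Let $\mu_0$ be the standard Gaussian measure on a Euclidean space. For every probability measure $m$ there is a coupling $(Y,Y')$ of $\mu_0$ and $m$ with $\EE|Y-Y'|^2\leq2H(m|\mu_0)$.

\item[(B2)] (F\"ollmer \cite{Fo85}; see also \cite{Le13}.) If $W$ is a cylindrical Wiener process and $\beta$ is adapted, then on $[0,1]$ we have $H\big(\Law(W+\int_0^\cdot\beta)\,|\Law(W)\big)\leq\frac12\EE\int_0^1\|\beta_t\|^2\dd t$.

\item[(B3)] (Bretagnolle--Huber; see \cite[Lemma 2.6]{Ts09}.) The minimum of two probability measures $m,m'$ has mass at least $\frac12\e^{-H(m|m')}$.

\item[(B4)] (Davies--Simon \cite{DS84}; see \cite[Section 2.2]{Da89}.) Suppose that a symmetric Markov semigroup satisfies $\Ent_\nu(f^2)\leq2\tau\cE(f)+2\beta(\tau)\nu(f^2)$ for all $\tau>0$, with $\beta$ continuous and decreasing. If $\tau(p)>0$ is continuous and $t=\int_2^\infty\tau(p)p^{-1}\dd p<\infty$, then $\log\|P_t\|_{2\to\infty}\leq\int_2^\infty2\beta(\tau(p))p^{-2}\dd p$.

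\item[(B5)] (Rothaus, Gross; see \cite[Chapter 5]{BGL14}.) We have $\Ent_\nu(f^2)\leq\Ent_\nu((f-\nu(f))^2)+2\Var_\nu(f)$ and $\lambda_L\geq\gamma_L$. Moreover $\|P_t\|_{p\to q}\leq1$ whenever $1<p\leq q$ and $q-1\leq\e^{2\gamma_Lt}(p-1)$.

\item[(B6)] (Chessboard estimate \cite{FILS78}. It applies because $\nu$ is reflection positive; see \cite{GJ87,CGW22}.) Tile $\TT$ by a grid of $J$ congruent rectangles $R$, with an even number of rows and columns. Let $E_R$ be events which depend only on the field in $R$ and are mapped to one another by the reflections in the grid lines. Then $\nu(\bigcap_{R\in I}E_R)\leq\nu(\bigcap_RE_R)^{\#I/J}$ for every set $I$ of rectangles.
\end{enumerate}

\end{document}
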